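\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{Fixed Rings of the $q$-Division Ring by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fryer's theorem that the $q$-division ring $k_q(x,y)$ is isomorphic to its fixed ring under any finite group of monomial automorphisms, and under a certain non-monomial involution. Our generators are coordinates of a single element in a basis over the fixed ring, and their relations come from expanding a single product. The proof needs no computer calculation, no cube roots and no assumption on the characteristic.
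\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $k$ be a field and $q\in k^{\times}$. The \textit{$q$-division ring} $D=k_q(x,y)$ is the ring of fractions of the Noetherian domain $k_q[x,y]=k\langle x,y\rangle/(xy-qyx)$.

This ring is one of the basic entries in M.~Artin's conjectural list of function fields of non-commutative surfaces \cite{Artin}, and one test of that list is to identify the fixed rings of $D$ under finite groups. For a group $G$ preserving $k_q[x,y]$, with $\operatorname{char}k=0$ and $q$ not a root of unity, Alev and Dumas showed that passing to the fixed ring replaces $q$ by $q^{|G|}$ (see \cite[Theorem~0.1]{Fryer}). Stafford and Van den Bergh \cite[\S13.6]{SV} showed that for the involution
\[\tau:\ x\mapsto x^{-1},\quad y\mapsto y^{-1}\]
the parameter does not change: $D^{\tau}\cong D$. Fryer extended this to all finite groups of monomial automorphisms (see Definition~\ref{def_monomial}). We prove Fryer's theorem in the following form.

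\begin{theorem}[Theorem~\ref{thm_2}, Theorem~\ref{thm_monomial}]\label{main}
Let $k$ be any field and $q\in k^{\times}$.
\begin{enumerate}[(i)]
\item The fixed ring of $D$ under the automorphism
\[\varphi:\ x\mapsto (y^{-1}-q^{-1}y)x^{-1},\quad y\mapsto -y^{-1}\]
is isomorphic to $D$ as a $k$-algebra.
\item If $k$ contains a square root of $q$, then $D^G\cong D$ as $k$-algebras for every finite group $G$ of monomial automorphisms.
\end{enumerate}
\end{theorem}

In \cite[Theorem~0.3]{Fryer} the field has characteristic zero, and in (ii) it must also contain a primitive cube root of unity and a cube root of $q$. We keep only the square root, which occurs in the definition of a monomial automorphism.

The proof in \cite{Fryer}, which also appears in \cite{thesis}, starts from explicit fractions and verifies their relations by expansion. For $\varphi$ this is followed by the theory of quadratic extensions of skew fields, while the case of $\tau$ is quoted from \cite{SV}. The hardest case is that of order 3. It uses Baudry's generators for the invariants of the quantum torus, a theorem of Faith, and an identity checked in Magma. A simpler argument is given in \cite{thesis} for the Poisson analogue, but it is not lifted there to $D$.

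Our approach is to view $D$ as a vector space over the fixed ring, and to take \emph{coordinates} as generators. In \S\ref{sec_2} we treat $\varphi$ and $\tau$ together: we write the image $x'$ of $x$ in the basis $1,y$ and expand $xx'$. In \S\ref{sec_3}, for an automorphism $x\mapsto y\mapsto z\mapsto x$, we write $xy$ in the basis $1,x,y$ and expand $xyz$. In each case one comparison of coefficients gives both the commutation relation and the identity needed to prove generation. Orders 4 and 6 are reduced to these cases by passing through $D^{\tau}$, a strategy we take from \cite{Fryer}. Beyond elementary algebra, the only result we quote is the list of finite subgroups of $SL_2(\mathbb Z)$.

\section{Definitions and Notation}\label{sec_1}
From now on $k$ is an arbitrary field and $q\in k^{\times}$ may be a root of unity. Homomorphisms are $k$-linear, subrings contain $k$, and $D$ is always regarded as a \emph{right} vector space over its division subrings. We write $D^G$ and $D^{\sigma}$ for the fixed rings of a group $G$ and of an automorphism $\sigma$. A pair $(f,g)$ is a pair of \textit{$q$-generators} for a division ring $R$ if $x\mapsto f$, $y\mapsto g$ extends to an isomorphism $D\to R$.

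To see that certain elements are non-zero, we grade $k_q[x,y]$ by
\[\deg x=2,\qquad \deg y=1.\]
The rule $\deg(ab^{-1})=\deg a-\deg b$ extends this to a homomorphism $D^{\times}\to\mathbb Z$. The degree of a Laurent polynomial is the largest degree of a monomial occurring in it.

We will use three standard facts, whose proofs we include. The first is E.~Artin's lemma from Galois theory.

\begin{lemma}\label{lem_dim}
If $G$ is a finite group of automorphisms of $D$, then $D$ has dimension at most $|G|$ over $D^G$.
\end{lemma}
\begin{proof}
Let $a_0,\dots,a_n\in D$, where $n=|G|$. The solutions $c\in D^{n+1}$ of the $n$ equations $\sum_i\pi(a_i)c_i=0$ ($\pi\in G$) form a non-zero $G$-stable right $D$-subspace. Choose a non-zero solution $c$ of smallest support, scaled so that one entry is $1$. Each $\pi(c)-c$ is a solution of smaller support, hence zero. So the $c_i$ lie in $D^G$, and $\sum_i a_ic_i=0$.
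\end{proof}

\begin{lemma}\label{lem_gen}
Let $R\subseteq E$ be division subrings of $D$, and let $e_1=1,e_2,\dots,e_n\in D$ be linearly independent over $E$. If $W=\sum_i e_iR$ satisfies $xW\subseteq W$ and $yW\subseteq W$, then $W=D$ and $R=E$.
\end{lemma}
\begin{proof}
The subring $\{d\in D: dW\subseteq W\}$ contains $x$ and $y$. It is a division ring, because an injective endomorphism of the finite-dimensional $R$-space $W$ is bijective. It therefore equals $D$, and $1\in W$ gives $W=D$. Writing $a\in E$ as $\sum_i e_ir_i$ with $r_i\in R$, independence over $E$ gives $a=r_1\in R$.
\end{proof}

\begin{lemma}\label{lem_free}
Let $f,g\in D^{\times}$ satisfy $fg=qgf$, and let $R$ be the division subring they generate. If $D$ is finite-dimensional over $R$, then $(f,g)$ is a pair of $q$-generators for $R$.
\end{lemma}
\begin{proof}
We must show that the map $\theta:k_q[x,y]\to R$ with $x\mapsto f$, $y\mapsto g$ is injective. Conjugation by $f$ and by $g$ multiplies $f^ig^j$ by $q^j$ and $q^{-i}$ respectively. If $q$ is not a root of unity these pairs of eigenvalues are distinct, so the $f^ig^j$ are linearly independent over $k$.

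Suppose $q^m=1$ with $m\geq1$. The field $F=k(f^m,g^m)$ is central in $R$. The $F$-span of the $f^ig^j$ is a finite-dimensional domain, so it is a division ring and equals $R$. Hence $D$ is finite-dimensional over $F$. As $x^m$ and $y^m$ are central in $D$, they generate a finite field extension of $F$. Thus $F$ has transcendence degree at least $2$ over $k$, and $\theta$ is injective on $C=k[x^m,y^m]$. Finally, $k_q[x,y]$ is a domain and a finite module over its central subring $C$. Each non-zero element therefore satisfies a polynomial equation over $C$ with non-zero constant term, and cannot lie in $\ker\theta$.
\end{proof}

\section{Involutions and their fixed rings}\label{sec_2}
The formulas for $\tau$ and $\varphi$ define automorphisms of the skew Laurent ring $k(y)[x^{\pm1}]\subseteq D$, and hence of $D$. We have
\begin{equation}\label{eq_phi}
y\varphi(y)=-1,\qquad x\varphi(x)=q^{-1}y^{-1}-y=-y-q^{-1}\varphi(y).
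\end{equation}
In particular $\varphi^2(x)=(q^{-1}y^{-1}-y)\varphi(x)^{-1}=x$, so $\varphi$ has order 2. Both maps are therefore covered by the following theorem.

\begin{theorem}\label{thm_2}
Let $r\mapsto r'$ be an automorphism of $D$ of order 2 such that
\[yy'=\varepsilon,\qquad xx'=\alpha+\beta y+\gamma y'\]
for some $\alpha,\beta,\gamma,\varepsilon\in k$. Then its fixed ring $E$ is isomorphic to $D$. In particular, $D^{\varphi}\cong D$ and $D^{\tau}\cong D$.
\end{theorem}

Since $y\notin E$, Lemma~\ref{lem_dim} shows that $1,y$ is a basis of $D$ over $E$. Put $t=y+y'\in E$, and define $g,h\in E$ by the first of the equations
\begin{equation}\label{eq_gh}
x'=g+yh,\qquad x=g+y'h.
\end{equation}
The second is its image under the involution. Solving them gives
\[h=(y-y')^{-1}(x'-x),\qquad g=(y-y')^{-1}(yx-y'x').\]
As $x'$ and $y'$ are Laurent polynomials of negative degree, $h$ and $g$ are non-zero, of degrees $1$ and $2$. In particular, neither $gh$ nor $hg$ lies in $k$.

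\begin{lemma}\label{lem_2}
We have $hg-qgh=\gamma-\beta$ and $t(hg-\gamma)=\alpha-g^2-q\varepsilon h^2$.
\end{lemma}
\begin{proof}
By \eqref{eq_gh} and $xy=qyx$,
\begin{align*}
\alpha+\beta y+\gamma y'=xx'&=xg+qyxh\\
&=(g+y'h)g+qy(g+y'h)h\\
&=g^2+q\varepsilon h^2+y(qgh)+y'(hg).
\end{align*}
Substitute $y'=t-y$ and compare the coefficients of $y$ and of $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_2}]
Let $R\subseteq E$ be the division subring generated by $g$ and $h$. Since $hg\neq\gamma$, Lemma~\ref{lem_2} gives $t\in R$. So $W=R+yR$ contains $y'=t-y$, and hence also
\[x=g+y'h,\qquad xy=q(yg+\varepsilon h),\qquad y^2=yt-\varepsilon.\]
Thus $xW\subseteq W$ and $yW\subseteq W$, and $R=E$ by Lemma~\ref{lem_gen}.

If $\beta=\gamma$ then $hg=qgh$, and $(h,g)$ is a pair of $q$-generators for $E$ by Lemma~\ref{lem_free}. If $\beta\neq\gamma$ then $q\neq1$, since otherwise $D$ is commutative and $\gamma-\beta=hg-gh=0$. We can then make the usual change of variables for the quantum Weyl algebra. Put $\lambda=(\gamma-\beta)/(1-q)$ and $f=gh-\lambda\neq0$. Then $hg-\lambda=qf$, so
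\[fg=g(hg-\lambda)=qgf.\]
Since $h=g^{-1}(f+\lambda)$, the elements $f,g$ generate $E$, and Lemma~\ref{lem_free} applies again.
\end{proof}

\begin{remark}
For $\varphi$, the elements $g,h$ and their relations agree with those of \cite[\S2]{Fryer} after rescaling and reordering; only the derivation is different. For $\tau$ they are left-fraction versions of the generators in \cite[\S13.6]{SV}. For $q=1$, Theorem~\ref{thm_2} is a known rationality result: see \cite[Lemma~2.7]{HajjaKang} and \cite[Theorem~2.4]{Kang}.
\end{remark}

\section{Fixed rings of monomial automorphisms}\label{sec_3}
In this section we fix $\hat q\in k$ with $\hat q^2=q$. For a column vector $\mathbf a\in\mathbb Z^2$ with entries $i,j$, put $m_{\mathbf a}=\hat q^{\,ij}y^ix^j$. Then $m_{\mathbf a}m_{\mathbf b}=\hat q^{-\det(\mathbf a,\mathbf b)}m_{\mathbf a+\mathbf b}$, so the rule $M\cdot m_{\mathbf a}=m_{M\mathbf a}$ defines a faithful action of $SL_2(\mathbb Z)$ on $D$.

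\begin{definition}\label{def_monomial}
The \textit{monomial automorphisms} of $D$ are those given by this action, namely
\[y\mapsto\hat q^{\,ac}y^ax^c,\quad x\mapsto\hat q^{\,bd}y^bx^d,\qquad \left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z).\]
\end{definition}

The group $SL_2(\mathbb Z)$ is the amalgam $\mathbb Z/4*_{\mathbb Z/2}\mathbb Z/6$, and each of its finite subgroups is conjugate into one of the two factors \cite[Chapter~I, \S4]{Serre}. So the non-trivial finite subgroups are cyclic of order 2, 3, 4 or 6, with one conjugacy class for each order. As in \cite{Fryer}, we represent these classes by the following generators.
\[
\begin{array}{c|lll}
\text{Order}&\multicolumn{3}{c}{\text{Generator}}\\ \hline
2&\tau:&x\mapsto x^{-1},&y\mapsto y^{-1}\\
3&\sigma:&x\mapsto y,&y\mapsto\hat q(xy)^{-1}\\
4&\rho:&x\mapsto y^{-1},&y\mapsto x\\
6&\eta:&x\mapsto y^{-1},&y\mapsto\hat qyx
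\end{array}
\]
Since $\rho^2=\eta^3=\tau$, both $\rho$ and $\eta$ preserve $D^{\tau}$. From now on $g$, $h$ and $t=y+y^{-1}$ are the elements of \S\ref{sec_2} attached to $\tau$, for which $\alpha=\varepsilon=1$ and $\beta=\gamma=0$. Thus $(h,g)$ is a pair of $q$-generators for $D^{\tau}$, and
\begin{equation}\label{eq_tau}
x^{-1}=g+yh,\qquad x=g+y^{-1}h,\qquad thg=1-g^2-qh^2.
\end{equation}

\begin{theorem}\label{thm_4}
$D^{\rho}\cong D$.
\end{theorem}
\begin{proof}
Applying $\rho$ to the first equation of \eqref{eq_tau}, and using the second to eliminate $y^{-1}$ from $y=t-y^{-1}$, we obtain
\[\rho(g)+x\rho(h)=y=(t+gh^{-1})-xh^{-1}.\]
Since $1,x$ are independent over $D^{\tau}$, this gives $\rho(h)=-h^{-1}$ and $\rho(g)=t+gh^{-1}$. The third equation of \eqref{eq_tau} now reads $\rho(g)hg=1-qh^2$. As $hg=qgh$, it follows that $\rho(g)=(q^{-1}h^{-1}-h)g^{-1}$.

The elements $X=\rho(g)$ and $Y=h$ therefore generate $D^{\tau}$ and satisfy $XY=qYX$. By Lemma~\ref{lem_free} they are $q$-generators. Since $\rho(X)=g$, we have
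\[Y\rho(Y)=-1,\qquad X\rho(X)=q^{-1}Y^{-1}-Y.\]
By \eqref{eq_phi}, $\rho$ acts on $X,Y$ as $\varphi$ acts on $x,y$. Hence $D^{\rho}=(D^{\tau})^{\rho}\cong D^{\varphi}\cong D$.
\end{proof}

For order 3 we allow an arbitrary scalar in place of $\hat q$. This is what lets us avoid a cube root of $q$ in order 6.

\begin{theorem}\label{thm_3}
Let $c\in k^{\times}$, and let $\sigma$ be the automorphism of $D$ with $\sigma(x)=y$ and $\sigma(y)=c(xy)^{-1}$. Then $D^{\sigma}\cong D$.
\end{theorem}

Put $E=D^{\sigma}$ and $z=\sigma(y)$. Then $xyz=c$ and $\sigma(z)=c(yz)^{-1}=x$. So $\sigma$ permutes $x,y,z$ cyclically, and $s=x+y+z$ lies in $E$. Applying $\sigma^2$ to $xy=qyx$ gives $zx=qxz$.

\begin{lemma}\label{lem_basis}
The elements $1,x,y$ form a basis of $D$ over $E$. If we write
\[xy=e+xu+yv\qquad(e,u,v\in E),\]
then $u$ and $v$ are non-zero.
\end{lemma}
\begin{proof}
For $r\in D\setminus E$, put
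\[\delta(r)=\deg\big(r-\sigma(r)\big)-\deg\big(\sigma(r)-\sigma^2(r)\big).\]
Replacing $r$ by $a+rb$, with $a\in E$ and $b\in E^{\times}$, multiplies both differences on the right by $b$, and so does not change $\delta(r)$. Since $x,y,z$ have degrees $2,1,-3$, we find
\[\delta(x)=2-1,\qquad\delta(y)=1-2,\qquad\delta(xy)=3-(-1).\]
These values are distinct. Hence $y\notin E+xE$, and $1,x,y$ is a basis by Lemma~\ref{lem_dim}. Likewise $xy$ lies in neither $E+xE$ nor $E+yE$.
\end{proof}

\begin{proposition}\label{prop_3}
The coordinates $e,u,v$ satisfy
\[uv=qvu,\qquad e=vu-u^2-q^{-1}v^2,\qquad svu=c-e(u+q^{-1}v).\]
\end{proposition}
\begin{proof}
The expansion of $xy$ and its images under $\sigma$ and $\sigma^2$ are
\begin{equation}\label{eq_uv}
xy=e+xu+yv,\qquad yz=e+yu+zv,\qquad zx=e+zu+xv.
\end{equation}
Therefore
\begin{align*}
c=x(yz)&=xe+(xy)u+q^{-1}(zx)v\\
&=e(u+q^{-1}v)+x(e+u^2+q^{-1}v^2)+y(vu)+z(q^{-1}uv).
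\end{align*}
Substitute $z=s-x-y$. The coefficients of $y$, $x$ and $1$ give the three identities in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_3}]
Let $R\subseteq E$ be the division subring generated by $u$ and $v$. Since $vu\neq0$, Proposition~\ref{prop_3} shows that $e,s\in R$. So $W=R+xR+yR$ contains $z=s-x-y$, and $\sigma(W)=W$. By \eqref{eq_uv}, $W$ contains $xy$ and $xz=q^{-1}zx$. As $1,y,z$ also span $W$ over $R$, this gives $xW\subseteq W$, and applying $\sigma$ gives $yW\subseteq W$. Hence $R=E$ by Lemma~\ref{lem_gen}, and $(u,v)$ is a pair of $q$-generators for $E$ by Lemma~\ref{lem_free}.
\end{proof}

\begin{remark}
When $q=1$, solving \eqref{eq_uv} gives
\[u=\frac{x^2y+y^2z+z^2x-3xyz}{\Delta},\qquad v=\frac{xy^2+yz^2+zx^2-3xyz}{\Delta},\]
where $\Delta=x^2+y^2+z^2-xy-yz-zx$. These are Masuda's invariants for the cyclic permutation of three commuting variables (\cite[Theorem~3]{Masuda}; see also \cite[Theorem~2.2]{HoshiKang}). Proposition~\ref{prop_3} is a $q$-analogue of the classical identities relating them to the elementary symmetric functions.
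\end{remark}

\begin{theorem}\label{thm_6}
$D^{\eta}\cong D$.
\end{theorem}
\begin{proof}
Applying $\eta$ to the first equation of \eqref{eq_tau}, and writing the second as $yx=yg+h$, we obtain
\[\eta(g)+\hat q\,yx\,\eta(h)=y=-hg^{-1}+yx\,g^{-1}.\]
Since $1,yx$ are independent over $D^{\tau}$, this gives $\eta(g)=-hg^{-1}$ and $\eta(h)=\hat q^{-1}g^{-1}$.

Put $X=h$ and $Y=\eta^2(h)=-\hat q^{-1}gh^{-1}$. Then $XY=-\hat qg=qYX$, so $(X,Y)$ is a pair of $q$-generators for $D^{\tau}$ by Lemma~\ref{lem_free}. As $\eta^3$ fixes $h$,
\[\eta^2(X)=Y,\qquad\eta^2(Y)=\eta(h)=-(XY)^{-1}.\]
Theorem~\ref{thm_3} with $c=-1$ now gives $D^{\eta}=(D^{\tau})^{\eta^2}\cong D$.
\end{proof}

\begin{theorem}\label{thm_monomial}
Let $k$ be a field containing a square root of $q$. Then $D^G\cong D$ for every finite group $G$ of monomial automorphisms of $D$.
\end{theorem}
\begin{proof}
Conjugate groups have isomorphic fixed rings, so we may assume that $G$ is trivial or is generated by $\tau$, $\rho$, $\sigma$ or $\eta$. The non-trivial cases are Theorems~\ref{thm_2}, \ref{thm_4}, \ref{thm_3} and \ref{thm_6}.
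\end{proof}

Together with Theorem~\ref{thm_2}, this proves Theorem~\ref{main}.

\end{document}
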